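\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb, amsmath, mathrsfs, amsthm}
\usepackage{tikz-cd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Conv}{Convention}[section]
\newtheorem*{Claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\tO}{\widetilde{\Omega}}
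\newcommand{\tB}{\widetilde{B}}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\Hi}{H}
\DeclareMathOperator{\Ri}{R}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Fl}{Fl}

\begin{document}

\title[Integral cohomology of O'Grady's tenfolds]{Quaternionic degeneracy loci and the integral cohomology of O'Grady's tenfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J42, 14J60, 14F45}

\begin{abstract}
We determine the fourth integral cohomology group of a hyperk\"ahler manifold of type OG10. Products of degree two classes span a subgroup of index two, and the missing generator is half the second Chern class. We also compute, modulo $2$, the image of the cohomology of O'Grady's resolution in that of its deepest stratum. Combining this with an expression of the diagonal of the stable locus as a quaternionic degeneracy locus, we show that the integral cohomology is torsion-free in all degrees.
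\end{abstract}

\maketitle

\section{Introduction}

\subsection{The integral cohomology problem}
Let $S$ be a K3 surface with a generic polarization and let $M$ be the moduli space of semistable sheaves of rank $2$ on $S$ with $c_1=0$ and $c_2=4$. In \cite{OG} K.~O'Grady constructed a symplectic resolution $\tM\to M$. Hyperk\"ahler manifolds deformation equivalent to $\tM$ are said to be of type OG10. Their second cohomology lattice was computed by A.~Rapagnetta in \cite{Ra}, and their Betti numbers by M.~de~Cataldo, A.~Rapagnetta and G.~Sacc\`a in \cite{dCRS}. The odd ones vanish and
\begin{equation}
\label{eq:betti}
(b_0,b_2,b_4,b_6,b_8,b_{10})=(1,\ 24,\ 300,\ 2899,\ 22150,\ 126156).
\end{equation}
Two questions come first when passing to integer coefficients. Is there any torsion? Which integral classes of degree $4$ are not combinations of products of classes of degree $2$? The first is Question 1.1 of \cite{HV}. In degree $3$ it asks for the topological Brauer group, see \cite[Remark 2.1]{Hu}.

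For Hilbert schemes of points on K3 surfaces there is no torsion, by a theorem of E.~Markman \cite{Ma}. Following G.~Ellingsrud and S.~A.~Str{\o}mme \cite{ES} and A.~Beauville \cite{Be}, he writes the diagonal as a Chern class of a complex built from the universal sheaf. The second question is answered for the Hilbert square in \cite{BNS}, and both are answered for generalized Kummer fourfolds by S.~Kapfer and G.~Menet in \cite{KM}. For type OG10, L.~Fu, X.~Huang and Z.~Li exclude $p$-torsion for primes $p>10$ in \cite{FHL}.

The prime $2$ is the delicate one. The stable locus $U\subset M$ only carries a universal sheaf twisted by a Brauer class of order $2$. Moreover the exceptional divisor $\tS\subset\tM$ has odd cohomology with $\F_2$ coefficients, and one has to show that none of it comes from $\tM$.

\subsection{Content of the present paper}
Let $T$ be a manifold of type OG10. We prove that $\Hi^*(T,\Z)$ is torsion-free (Theorem \ref{thm:free}), that $c_2(T)$ is divisible by $2$, and that
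\begin{equation}
\tag{\ref{eq:H4}}
\Hi^4(T,\Z)=\Sym^2\Hi^2(T,\Z)+\Z\,\frac{c_2(T)}{2},
\end{equation}
where the first summand has index $2$ (Theorem \ref{thm:H4}). This gives the integral Hodge classes of degree $4$ on a very general polarized $T$ (Corollary \ref{cor:hodge}). We do not decide whether $c_2(T)/2$ is algebraic, and we do not give generators in higher degrees.

The facts we use about $M$ are collected in section \ref{sec:moduli}. In section \ref{sec:diagonal} we present the universal sheaf over $U$ as the quotient of a symplectic bundle by a bundle which is trivial along $S$. The diagonal of $U$ is then the locus where a family of quaternionic Dirac operators acquires an extra kernel. Its class is of the kind studied by U.~Koschorke in \cite{Ko}, and it makes sense in spite of the twist. We deduce that, for every prime $p$,
\begin{equation}
\tag{\ref{eq:interior}}
\Hi^{\odd}_c(U,\F_p)\longrightarrow \Hi^{\odd}(U,\F_p)\quad\text{is zero.}
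\end{equation}

In section \ref{sec:boundary} we determine which classes modulo $2$ on the deepest stratum of $\tM$ extend to $\tM$. A theorem of B.~Totaro \cite{To} gives a necessary condition, and explicit cycles together with monodromy show that it is sufficient. It follows that
\begin{equation}
\tag{\ref{eq:boundary}}
\Hi_{\odd}(\tS,\F_p)\longrightarrow \Hi_{\odd}(\tM,\F_p)\quad\text{is zero.}
\end{equation}
The two main theorems are derived in section \ref{sec:integral}.

\section{O'Grady's moduli space}
\label{sec:moduli}

\begin{Conv}
We work over $\C$ and fix a K3 surface $S$ with $\mathrm{Pic}(S)=\Z H$ and $H^2=2$. We also fix a prime $p$. Homology and cohomology have coefficients in $\F_p$ unless others are written.
\end{Conv}

Put $X=S^{[2]}$. The complement of $U$ in $M$ is $\Sigma=\Sym^2X$, which parametrizes the sheaves $I_{Z_1}\oplus I_{Z_2}$. We write $\Omega\simeq X$ for its diagonal and $B\supset\Sigma$ for the divisor of sheaves which are not locally free.

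\begin{thm}[\cite{OG,LS}]
\label{thm:local}
The variety $M$ is irreducible of dimension $10$, and its blow-up $\sigma:\tM\to M$ along $\Sigma$ is a symplectic resolution. The singularities along $\Sigma-\Omega$ are transversally of type $A_1$. The preimage $\tO$ of $\Omega$ is the Lagrangian Grassmannian bundle $\LG(T_X)$. Near $z\in\Omega$ the map $\sigma$ is analytically the product of $\C^4$ with the projection of
\[
\big\{(\Lambda,b)\mid \Lambda\in\LG(T_zX),\ b\in\Sym^2\Lambda\big\}
\]
onto its image in $\Sym^2T_zX$. The exceptional divisor $\tS$ is given by $\det b=0$.
\end{thm}

Let $\hS$ be the blow-up of $\tS$ along $\tO$. In the local model it parametrizes flags $\ell\subset\Lambda$ with $b\in\ell^{\otimes2}$. Forgetting $\Lambda$ gives a smooth $\bP^1$-fibration $\rho$, and we get the diagram
\begin{equation}
\label{eq:diagram}
\begin{tikzcd}
\tO \arrow[d,hook] & \Fl \arrow[l,"q"'] \arrow[r,"\rho"] \arrow[d,hook,"j"] & D=\bP(T_X) \arrow[d,hook,"i"]\\
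\tS & \hS \arrow[l] \arrow[r,"\rho"] & X^{[2]}
\end{tikzcd}
\end{equation}
Here $\Fl$ is the bundle of flags $\ell\subset\Lambda\subset T_X$, its normal bundle in $\hS$ is $\ell^{\otimes2}$, and the right square is cartesian. The strict transform $\tB$ of $B$ has degree $1$ on the fibers of $\rho$, see \cite[\S2]{Ra}. We denote its class by $\beta$. We also use the morphism $B\to\Sym^4S$ sending $E$ to the cycle of $E^{**}/E$.

\begin{thm}[\cite{OPR}]
\label{thm:mon}
The restriction $\Hi^2(M,\Z)\to\Hi^2(\Omega,\Z)$ is twice an isomorphism. Every element of $O^+(\Hi^2(X,\Z))$ is induced on $\Omega$ by the monodromy of a locally trivial deformation of $M$.
\end{thm}

For $u\in\Hi^{2k}(X,\F_2)$ put $\St(u)=h^ku+h^{k-1}\Sq^2u+\dots+\Sq^{2k}u$, where $h=c_1(\ell^*)$.

\begin{thm}[{\cite[Theorems 1.1 and 2.2]{To}}]
\label{thm:totaro}
The integral cohomology of $X^{[2]}$ is torsion-free and concentrated in even degrees. The kernel of $i_*$ on $\Hi^*(D,\F_2)$ is spanned by the classes $h^j\St(u)$ with $u\in\Hi^{2k}(X,\F_2)$ and $j+k\le3$.
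\end{thm}

We end with two lemmas. The first assertion of the next one is due to O'Grady.

\begin{lem}
\label{lem:dual}
A stable sheaf $E\in B$ is the kernel of a surjection $V\otimes\sO\to Q$, where $Q$ has length $4$ and $V\subset\Hi^0(Q)$ has dimension $2$. Let $Q^\vee=\mathcal{E}xt^2(Q,\sO)$, so that $\Hi^0(Q^\vee)=\Hi^0(Q)^*$. Then $V^\perp\otimes\sO\to Q^\vee$ is surjective and its kernel is stable.
\end{lem}

\begin{proof}
Since $E^{**}$ is self-dual with $\chi(E^{**})>0$, there is an extension $0\to\sO\to E^{**}\to I_Z\to0$. By stability $E\cap\sO$ has colength at least $3$ in $\sO$, so $Z$ has length at most $1$. Then $\Hi^1(I_Z)=0$, the extension splits and $E^{**}=\sO^2$. The kernel of a surjection $V\otimes\sO\to Q$ is stable if and only if every non-zero $v\in V$ generates a submodule of length at least $3$.

Submodules of $Q$ and of $Q^\vee$ correspond to each other by taking annihilators. As $V$ contains no non-zero submodule, $V^\perp$ generates $Q^\vee$. Suppose that $0\ne v'\in V^\perp$ generates a submodule of length at most $2$. Its annihilator $Q_1$ has length at least $2$ and lies in the $3$-dimensional space $\ker v'\supset V$. Hence $Q_1$ meets $V$, so it has length $3$ and contains $V$. This is impossible because $V$ generates $Q$.
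\end{proof}

A root is a vector of square $-2$ and divisibility $1$. We use Eichler's criterion \cite[Proposition 3.3]{GHS}: in an even lattice containing two orthogonal hyperbolic planes, primitive vectors with the same square and the same class in the discriminant group are conjugate under $O^+$.

\begin{lem}
\label{lem:quadratic}
Let $N$ be $\Hi^2(S,\Z)$ or $\Hi^2(\tM,\Z)$. A quadratic form $\phi$ on $N/2N$ which takes the value $t$ on all roots is $t\phi_0$, where $\phi_0(x)=(x,x)/2$.
\end{lem}

\begin{proof}
The lattice $N$ has odd discriminant. A class with $\phi_0=1$ thus lifts to a vector of divisibility $1$. This vector has the form $e+nf$ in some hyperbolic plane, with $n$ odd, so it is congruent to the root $e-f$. Hence $\phi'=\phi-t\phi_0$ vanishes wherever $\phi_0=1$. If $\phi_0(x)=0$, choose an anisotropic plane $\{0,z_1,z_2,z_3\}$ orthogonal to $x$. Then $0=\sum\phi'(x+z_i)=\phi'(x)$.
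\end{proof}

\section{The diagonal of the stable locus}
\label{sec:diagonal}

\subsection{A symplectic presentation of the universal sheaf}
By Jouanolou's trick there is an affine bundle $Y\to U$ with $Y$ affine. Let $\cY_0\to Y$ be the pullback of the $\mathbb{G}_m$-gerbe of stable sheaves, $E$ the universal sheaf on $S\times\cY_0$, and $\pi$ the projection along $S$. Sheaves of weight $1$ are called twisted. Coherent sheaves on $\cY_0$, or on a $\mu_2$-gerbe over $Y$, have no higher cohomology. Fix a point $x\in S$.

\begin{prop}
\label{prop:G}
There is a $\mu_2$-gerbe $\cY\to Y$ lifting $\cY_0$ and an exact sequence of twisted sheaves on $S\times\cY$
\begin{equation}
\label{eq:G}
0\longrightarrow\pi^*K\longrightarrow G\longrightarrow E\longrightarrow0
\end{equation}
such that
\begin{enumerate}
\item $K$ is locally free of rank congruent to $2$ modulo $4p$,
\item $G$ is a symplectic vector bundle with $\Hi^1(S,G_y)=0$ for all $y\in Y$,
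\item the restriction $G_x$ to $\{x\}\times\cY$ has a Lagrangian subbundle.
\end{enumerate}
\end{prop}

\begin{proof}
The sheaf $\mathcal{E}xt^1_\pi(E,\sO)$ commutes with base change, since $\Ext^2(E_y,\sO)=0$. Choose a surjection onto it from $K^*$, where $K$ is a twisted bundle on $\cY_0$ of rank $k$ divisible by $2p$. It defines an extension \eqref{eq:G} with $\Ext^1(G_y,\sO)=0$, that is $\Hi^1(G_y)=0$. We will enlarge this extension at the end.

\begin{Claim}
The sheaf $G$ is locally free. There is an exact sequence $0\to\pi^*K'\to G^*\to E'\to0$ with $K'$ locally free of rank $k$ and $E'\otimes\pi^*N\simeq E$ for a line bundle $N$ of weight $2$.
\end{Claim}

If $y\notin B$ then $E_y\simeq E_y^*$ has no cohomology, and $G_y=E_y\oplus (K_y\otimes\sO)$. If $y\in B$ then, in the notation of Lemma \ref{lem:dual}, we have $\mathcal{E}xt^1(E_y,\sO)=Q^\vee$ and $\Ext^1(E_y,\sO)=V^\perp$. Dualizing gives
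\[
0\to V^*\otimes\sO\to G_y^*\to K_y^*\otimes\sO\to Q^\vee\to\mathcal{E}xt^1(G_y,\sO)\to0,
\]
where $K_y^*$ maps onto $V^\perp$. By the lemma $G_y$ is locally free and $G_y^*$ is an extension of a stable sheaf by $\sO^k$. So $K'=\pi_*G^*$ is locally free and commutes with base change, and $E'=G^*/\pi^*K'$ is a flat family of stable sheaves. The families $E'$ and $E$ define the same map to $U$ outside $B$, hence everywhere. The claim follows with $N=\pi_*\mathcal{H}om(E',E)$.

Let $\cY$ be the stack of trivializations of $N$. Over it we have an isomorphism $\psi:E'\to E$, which lifts to $\Psi:G^*\to G$ because $\Ri^1\!\pi_*G=0$. Outside $B$ the map $\Psi$ is block diagonal for $G=E\oplus\pi^*K$. Its block $E^*\to E$ is skew, since $E_y$ is simple of rank $2$. Hence $(\Psi-\Psi^t)/2$ also lifts $\psi$, and we may assume $\Psi$ skew. The bundle $\bigwedge^2K$ descends to the affine variety $Y$ and $k$ is even. After adding a section of it we may assume $\Psi$ injective. By the snake lemma $\coker\Psi=\pi^*\mathcal{Q}$, where $\mathcal{Q}$ is the cokernel of the injection $K'\to K$. Let $\mathcal{D}$ be the determinant divisor of this injection.

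Put $G_1=\pi^*G_x$ and $\Psi_1=\pi^*\Psi_x$. The map $\Psi_1$ is also injective with cokernel $\pi^*\mathcal{Q}$. The fiber product $\widehat G=G\times_{\pi^*\mathcal{Q}}G_1$ fits into
\[
0\longrightarrow G_1^*\longrightarrow\widehat G\longrightarrow G\longrightarrow0,
\]
so it is locally free and $\Hi^1(\widehat G_y)=0$. The rational forms $\Psi^{-1}$ and $\Psi_1^{-1}$ induce pairings on $\pi^*\mathcal{Q}$ with values in $\pi^*(\sO(\mathcal{D})/\sO)$. Any such pairing is a pullback from $\cY$. These two agree at $x$, so they are equal. Therefore $\Psi^{-1}\oplus(-\Psi_1^{-1})$ is regular on $\widehat G$. Its determinant has divisor $-\mathcal{D}-\mathcal{D}+2\mathcal{D}=0$, so it is symplectic. The diagonal copy of $G_x$ in $\widehat G_x$ is Lagrangian. Finally the kernel of $\widehat G\to E$ is an extension of $\pi^*K$ by $G_1^*$. As $\Hi^1(\sO_S)=0$ it is the pullback of a bundle of rank $2k+2$. We replace $G$ by $\widehat G$.
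\end{proof}

\subsection{The diagonal as a degeneracy locus}
We now pass to topology. Let $\Gamma=U(2)$, let $\cV$ be its standard representation, and put $\bG=\Gamma/\{\pm1\}=SO(3)\times U(1)$. Let $P$ be a compact manifold, possibly with boundary, with a free action of $\bG$. A twisted bundle on $P$ is a $\Gamma$-equivariant bundle on which $-1$ acts as $-1$. On $P\times P$ we require this of both factors. Twisted classes are elements of the corresponding summand of real, complex or quaternionic equivariant K-theory.

Choose a smooth section of $Y\to U$ and a compact submanifold $U_0\subset U$ of codimension $0$ which is a deformation retract. Let $Z\to U_0$ be the Grassmannian bundle of $2$-planes in $K$, and $P_0$ the bundle of unitary frames of the tautological plane. Then $Z=P_0/\bG$, and $K$ and $G$ become twisted bundles on $P_0$ and $S\times P_0$. By (1) the fiber of $Z\to U_0$ has Euler characteristic prime to $p$. Integrating against the vertical Euler class shows that
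\begin{equation}
\label{eq:inj}
\Hi^*(U)\longrightarrow\Hi^*(Z)\quad\text{is injective.}
\end{equation}

Fix a Ricci-flat K\"ahler metric on $S$. The half-spinor bundles $\Lambda^{0,0}\oplus\Lambda^{0,2}$ and $\Lambda^{0,1}$ are quaternionic, and the quaternionic structure exchanges $\Lambda^{0,0}$ and $\Lambda^{0,2}$. The index of families of coupled Dirac operators sends twisted quaternionic classes on $S\times P$ to twisted real classes on $P$, and real classes to quaternionic ones. It commutes with pullback and with multiplication by classes from $P$. Given a twisted quaternionic class $G$ on $S\times P$ and a twisted complex class $K$ on $P$, we define a twisted quaternionic class on $P\times P$ by
\[
W(G,K)=(K\boxtimes K)\otimes_\C\bH-\ind(G\boxtimes G).
\]

Let $A$ and $A'$ be twisted quaternionic bundles on $P\times P$ of ranks $a>0$ and $a+4$. The bundle of quaternionic lines $\mathcal{L}\subset A$ descends to a bundle $f:\bH\bP(A)\to P/\bG\times P/\bG$, and the oriented real bundle $\Hom_\bH(\mathcal{L},A')$ descends to $\bH\bP(A)$. Put
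\[
\kappa(A'-A)=f_*\,e\big(\Hom_\bH(\mathcal{L},A')\big)\in\Hi^{20}(P/\bG\times P/\bG).
\]
Up to sign this depends only on the class $A'-A$, because $\bH\bP(A)\subset\bH\bP(A\oplus C)$ is the zero locus of a transverse section of $\Hom_\bH(\mathcal{L},C)$. Suppose that a map $A\to A'$ has kernels of dimension at most $1$, and that its derivative maps onto $\Hom_\bH(\ker,\coker)$ wherever it degenerates. Then $\pm\kappa(A'-A)$ is the class of the degeneracy locus, provided this locus is connected. This is the quaternionic Thom--Porteous formula. It applies to families of Fredholm operators by the usual reduction to finite rank.

\begin{lem}
\label{lem:porteous}
For the bundles of Proposition \ref{prop:G} we have $\ind G=K_\R$. The class $W(G,K)$ has rank $4$, and $\pm\kappa(W(G,K))$ is the pullback to $Z\times Z$ of the class of the diagonal of $U$.
\end{lem}

\begin{proof}
Give $G$ a Hermitian metric compatible with its symplectic form, and use the Chern connection along $S$. The Dirac operator is then a multiple of $\bar\partial+\bar\partial^*$. For $G_y$ it is surjective, with kernel $\Hi^0\oplus\Hi^2$. The real structure exchanges these summands and $\Hi^0(G_y)=K_y$, so $\ind G=K_\R$.

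For $G_y\otimes G_{y'}$ the kernel is $\Hi^0(G_y\otimes G_{y'})\otimes_\C\bH$. It contains $(K_y\otimes K_{y'})\otimes_\C\bH$, and we divide the source of the operator by this subspace. The resulting family has index $-W(G,K)$. If $k$ is the rank of $K$ then $\chi(G_y\otimes G_{y'})=2k^2-8$, so $W(G,K)$ has rank $4$. From \eqref{eq:G}, $\Hi^1(G_y)=0$ and $\Hi^0(E_{y'})=0$ we get
\[
\Hi^0(G_y\otimes G_{y'})/(K_y\otimes K_{y'})=\Hom(G_y,E_{y'})=\Hom(E_y,E_{y'}).
\]
By stability the family degenerates exactly along the diagonal. There its kernel is the quaternionic line spanned by $\mathrm{id}_{G_y}$, and its cokernel $\Hi^1(\mathcal{E}nd\,G_y)$ has complex dimension $10$. The derivative in the variable $y'$ is the Kodaira--Spencer map $T_yU\to\Hi^1(\mathcal{E}nd\,G_y)$. It is injective, since $E$ is the cokernel of $\pi^*\pi_*G\to G$, also after restriction to a first order deformation. By dimension it is bijective.
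\end{proof}

\subsection{A universal model}
For $m>0$ let $\mathbb{W}=\cV^m\otimes_\C\bH$. As a complex symplectic space it is $\cV^m\oplus(\cV^*)^m$. We consider varieties
\[
F=\mathrm{Gr}(r,\cV^m)\times\mathrm{Gr}(r',\cV^m)\times\LG(\mathbb{W})^{22}
\]
with their action of $\bG$. Let $\mathbb{E}$ be a compact free $\bG$-manifold whose connectivity exceeds both $30$ and $\dim Z$.

\begin{lem}
\label{lem:universal}
For a suitable $F$, the classes of $G$ and $K$ are pullbacks of twisted classes along an equivariant map $P_0\to F\times\mathbb{E}$.
\end{lem}

\begin{proof}
Up to homotopy $S$ is obtained by attaching a $4$-cell to a wedge $S'$ of $22$ two-spheres based at $x$. The attaching map is stably trivial because the intersection form is even. Hence, for any $P$, the restriction of twisted quaternionic classes from $S\times P$ to $S'\times P$ is surjective. By Bott periodicity \cite{At} its kernel consists of the products $\tau z$, where $\tau$ is the pullback of the generator of $\widetilde{KSp}$ of the $4$-sphere and $z$ is a twisted real class on $P$. Riemann--Roch gives $\ind\tau=\pm1$. Thus
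\begin{equation}
\label{eq:split}
G\longmapsto\big(G|_{S'\times P},\ \ind G\big)\quad\text{is a bijection.}
\end{equation}

By (3) we have $G_x=L\otimes_\C\bH$ for a twisted complex bundle $L$. The bundles $\Hom(K,\cV)$ and $\Hom(L,\cV)$ descend to $Z$, so $K$ and $L$ embed in $\cV^m$ for large $m$. This gives the maps to the two Grassmannians. The bundle $G\oplus\pi^*(L^\perp\otimes_\C\bH)$ is identified with $\mathbb{W}$ at $x$. On each sphere of $S'$ it is therefore given by an equivariant clutching map $P_0\to\Omega\,Sp(\mathbb{W})$.

Identify $\LG(\mathbb{W})$ with the set of $J\in Sp(\mathbb{W})$ such that $J^2=-1$, and let $J_0$ be the action of the central element $\sqrt{-1}\in\Gamma$. Bott's map
\[
\LG(\mathbb{W})\longrightarrow\Omega\,Sp(\mathbb{W}),\qquad J\longmapsto\big(e^{tJ}e^{-tJ_0}\big)_{0\le t\le\pi},
\]
is equivariant, and its connectivity tends to infinity with $m$ \cite{Bo}. Since $\bG$ acts freely on $P_0$, for large $m$ the $22$ clutching maps deform equivariantly into $\LG(\mathbb{W})$. We obtain a map $P_0\to F\times\mathbb{E}$ along which $G|_{S'}$ and $K$ are pulled back. So is $\ind G=K_\R$, and we conclude by \eqref{eq:split}.
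\end{proof}

\begin{lem}
\label{lem:torsion}
Let $R=\Hi^*(B\bG)$. If $p$ is odd then $\Hi^*_{\bG}(F)$ is concentrated in even degrees. If $p=2$ then its $R$-torsion submodule is concentrated in even degrees.
\end{lem}

\begin{proof}
The torus $(\C^*)^m$ acts on $F$ and commutes with $\Gamma$. Its fixed components are products $\bP(\cV)^n$ with $n\ge0$. The Bia{\l}ynicki-Birula decomposition gives an invariant filtration by closed subvarieties $F_a$ such that each $C_a=F_a-F_{a-1}$ is an affine bundle over a fixed component. We have exact sequences
\[
\Hi^*_{c,\bG}(C_a)\longrightarrow\Hi^*_{\bG}(F_a)\longrightarrow\Hi^*_{\bG}(F_{a-1}).
\]
If $n>0$ the first term is an even shift of the equivariant cohomology of $(\bP^1)^{n-1}$ for a maximal torus, so it is even. If $n=0$ it is an even shift of $R$. For odd $p$ the ring $R$ is even and we are done.

Let $p=2$. When $n=0$ the first arrow is injective, since integration over the closure of $C_a$ splits it. Let $y$ be a torsion class of odd degree on $F_a$. By induction it vanishes on $F_{a-1}$, so it comes from $C_a$. In both cases it follows that $y=0$.
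\end{proof}

\begin{thm}
\label{thm:interior}
For every prime $p$ the map
\begin{equation}
\label{eq:interior}
\Hi^{\odd}_c(U,\F_p)\longrightarrow \Hi^{\odd}(U,\F_p)\quad\text{is zero.}
\end{equation}
\end{thm}

\begin{proof}
We have to show that the diagonal has no component in $\Hi^\odd(U)\otimes\Hi^\odd(U)$. Write $\mathcal{H}=\Hi^*_{\bG}(F)$, which is the cohomology of $(F\times\mathbb{E})/\bG$ in the degrees we use. By \eqref{eq:inj} and Lemmas \ref{lem:porteous} and \ref{lem:universal}, it is enough to show that a class $\kappa=\kappa(A'-A)\in\mathcal{H}\otimes\mathcal{H}$ has no component in $\mathcal{H}^\odd\otimes\mathcal{H}^\odd$. For odd $p$ this is Lemma \ref{lem:torsion}.

Let $p=2$. Then $R=\F_2[w_2,w_3,c]$, and the extension $\Gamma\to\bG$ has class $w_2+c$. We mark classes from the second factor by a prime. As $\mathcal{L}$ is twisted for both factors, its adjoint $SO(3)$-bundle on $\bH\bP(A)$ has second Stiefel--Whitney class $\omega=w_2+c+w_2'+c'$. By Wu's formula the class
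\[
\theta=\Sq^2\Sq^1\omega+\omega\Sq^1\omega=w_2w_3'+w_3w_2'+(c+c')(w_3+w_3')
\]
vanishes on $\bH\bP(A)$. The projection formula gives $\theta\kappa=0$, although $\theta\ne0$ in $R\otimes R$.

Let $\overline{\mathcal{H}}$ be the quotient of $\mathcal{H}$ by its $R$-torsion. It embeds in a free $R$-module, so $\overline{\mathcal{H}}\otimes\overline{\mathcal{H}}$ is torsion-free over $R\otimes R$. Hence $\kappa$ maps to zero there. By Lemma \ref{lem:torsion} the map $\mathcal{H}^\odd\to\overline{\mathcal{H}}$ is injective, and the theorem follows.
\end{proof}

\section{Extending classes from the deepest stratum}
\label{sec:boundary}

\subsection{A necessary condition}
The varieties $\tO$, $\Fl$ and $\hS$ have no odd cohomology. For $\hS$ this follows from Theorem \ref{thm:totaro} and Leray--Hirsch applied to $\beta$. The Mayer--Vietoris sequence of the left square in \eqref{eq:diagram} identifies $\Hi_\odd(\tS)$ with $\ker q_*\cap\ker j_*\subset\Hi_*(\Fl)$. Since $\ker q_*$ is the image of $q^*$, we get an isomorphism
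\begin{equation}
\label{eq:K}
\Hi_{17-2n}(\tS)\simeq\cK^{2n}:=\big\{z\in\Hi^{2n}(\tO)\mid j_*q^*z=0\big\},
\end{equation}
compatible with multiplication by even classes of $\tM$. The normal bundle of $\Fl$ has degree $-2$ on the fibers of $q$, so $q_*j^*j_*q^*z=-2z$. Thus $\cK=0$ for odd $p$. Until Corollary \ref{cor:boundary} we assume $p=2$.

Let $\mathcal{I}$ be the image of $\Hi^*(\tM)\to\Hi^*(\tO)$. The class $[\Fl]=\rho^*[D]$ is divisible by $2$, so $\mathcal{I}\subset\cK$. Put $e_a=c_a(\Lambda^*)$. A class on $\tO$ is uniquely written
\[
z=z_0+z_1e_1+z_2e_2+z_3e_1e_2,\qquad z_a\in\Hi^*(X).
\]
On $\Fl=\bP(\ell^\perp/\ell)$ we have $e_1=h+h'$ and $e_2=hh'$, with $\rho_*h'=1$ and $\rho_*h'^2=0$. Hence
\begin{equation}
\label{eq:lambda}
\rho_*q^*z=z_1+z_2h+z_3h^2.
\end{equation}

\begin{lem}
\label{lem:bound}
We have $\cK^{2n}=0$ for $n>5$. For $n=0,1,2,3,4,5$ a class $z\in\cK^{2n}$ is determined by
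\[
z_0,\quad z_1,\quad z_2,\quad (z_2,z_3),\quad z_3,\quad z_3
\]
respectively. For $n=3$ we have $z_1=z_2^2$.
\end{lem}

\begin{proof}
If $z\in\cK$ then \eqref{eq:lambda} lies in $\ker i_*$. In a given degree, the generators $h^j\St(u)$ of Theorem \ref{thm:totaro} with different $k$ have leading terms $h^{j+k}u$ with different exponents. As $h^3$ does not appear in \eqref{eq:lambda}, only those with $j+k\le2$ can occur. For $n=1,\dots,5$ the possibilities are
\[
t,\qquad th,\qquad th^2+ah+a^2,\qquad ah^2+a^2h,\qquad uh^2+h\Sq^2u+u^2,
\]
with $t\in\F_2$, $a\in\Hi^2(X)$ and $u\in\Hi^4(X)$. For $n>5$ only $0$ is possible. Finally, if \eqref{eq:lambda} vanishes then $z=z_0$ and $i_*z_0=0$. Comparing leading terms again, either $z=0$ or $n=0$.
\end{proof}

By Theorem \ref{thm:mon} the group $O^+(\Hi^2(X,\Z))$ preserves $\mathcal{I}$, acting on the coefficients $z_a$. Indeed, blowing up the singular locus in a locally trivial family gives a smooth family of pairs $(\tM,\tO)$ with their projections $\tO\to\Omega$. The integral classes $e_1$ and $e_2$ are monodromy invariant, since the relative tangent bundle $\Sym^2\Lambda^*$ has $c_1=3e_1$ and $c_2=2e_1^2+4e_2$.

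We write $\Hi^2(X,\Z)=\Hi^2(S,\Z)\oplus\Z\delta$, and $s\in\Hi^4(X,\Z)$ for the class of the subschemes containing a given point. By \cite{QW}, see also \cite{BNS}, a basis $(\alpha_a)$ of $\Hi^2(S,\Z)$ gives the basis
\begin{equation}
\label{eq:basis}
s,\qquad \alpha_a\delta,\qquad \alpha_a\alpha_b\ \ (a<b),\qquad \nu(\alpha_a)
\end{equation}
of $\Hi^4(X,\Z)$, where $\nu(\alpha)=(\alpha^2-\alpha\delta)/2$. We have $s\cdot s=1$, $s\cdot\delta^2=-1$, $s\cdot\alpha\delta=0$, $s\cdot\nu(\alpha)=(\alpha,\alpha)/2$ and $c_2(X)=24s-3\delta^2$. Modulo $2$ we get $(\alpha+n\delta)^2=\alpha\delta+n\delta^2$, so
\begin{equation}
\label{eq:square}
\text{squaring is injective on }\Hi^2(X,\F_2).
\end{equation}

\subsection{A Lagrangian projective space}
Let $\varphi:S\to\bP^2$ be the double cover defined by $H$, with involution $\iota$. Its fibers form a plane $\Pi\subset X$. The moduli space of semistable sheaves on $\bP^2$ of rank $2$ with $c_1=0$ and $c_2=2$ is the space $\bP^5$ of conics of jumping lines, see \cite{Ba} and \cite[II.4]{OSS}. Smooth conics correspond to stable bundles, and pairs of lines to the sheaves $I_a\oplus I_b$. If $\mathcal{F}$ is stable then $\varphi_*\varphi^*\mathcal{F}=\mathcal{F}\oplus\mathcal{F}(-3)$ has no sections and determines $\mathcal{F}$. So $\varphi^*\mathcal{F}$ is stable, and $\varphi^*$ defines an injective morphism $\bP^5\to M$. Let $L\subset\tM$ be the strict transform of its image.

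\begin{lem}
\label{lem:P5}
We have $L\simeq\bP^5$. It meets $\tO$ transversally, along a surface mapping isomorphically onto $\Pi$.
\end{lem}

\begin{proof}
The involution $\iota$ acts anti-symplectically on $\tM$. Its fixed locus is smooth of pure dimension $5$, and $L$ is one of the components. The map $L\to\bP^5$ is thus a birational morphism of smooth projective varieties, and it suffices to show that it contracts no divisor.

At a point of $L\cap(\tS-\tO)$ choose a local equation of $\tS$ which is an eigenvector of $\iota$. It is invariant because $L\not\subset\tS$. Its Hamiltonian vector field is anti-invariant and spans the tangent line to the fiber of $\sigma$. So $L$ contains no curve of this fiber through the point. Over $z\in\Pi$ the eigenspaces of $\iota$ in $T_zX$ are Lagrangian, so the fixed locus in $\LG(T_zX)$ consists of two points and a curve. Hence $\dim(L\cap\tO)\le3$, and no divisor is contracted.

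Now $L\cap\tO$ is the surface of double lines, which has the expected dimension $5+7-10$. It is a component of the fixed locus of $\iota$ on $\tO$, so its tangent space is $TL\cap T\tO$. This proves transversality.
\end{proof}

\begin{lem}
\label{lem:deg10}
Every $u\in\Hi^4(X)$ is the coefficient $z_3$ of a class in $\mathcal{I}^{10}$.
\end{lem}

\begin{proof}
The class of $L$ gives $z_3=[\Pi]$, so it suffices to show that the orbit of $[\Pi]$ spans $\Hi^4(X)$. By \cite{HT} we have $[\Pi]=c_2(X)/24+\eta^2/8$ with $\eta=2H-3\delta$. By Eichler's criterion $\eta$ is conjugate to $2\alpha-\delta$ for every root $\alpha\in\Hi^2(S,\Z)$. The orbit therefore contains all the classes $s+\nu(\alpha)$.

Let $\phi$ be a linear form vanishing on the orbit, and $t=\phi(s)$. Comparing $\alpha$ and $-\alpha$ gives $\phi(\alpha\delta)=0$ for all roots, hence for all $\alpha$. So $\phi\circ\nu$ is a quadratic form on $\Hi^2(S,\F_2)$, equal to $t$ on roots. By Lemma \ref{lem:quadratic} and \eqref{eq:basis}, the form $\phi$ is the intersection with $ts$. As $s\cdot[\Pi]=1$ we get $t=0$.
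\end{proof}

Let $\partial:\Hi^{2n+2}(U)\to\Hi_{17-2n}(\tS)=\cK^{2n}$ be the boundary map. Its kernel consists of the classes which extend to $\tM$, and its image is the kernel of the map to $\Hi_{17-2n}(\tM)$. Let $w\in\Hi^2(Y)=\Hi^2(U)$ be the class of the gerbe $\cY$.

\begin{lem}
\label{lem:gerbe}
We have $\partial w=1$. The class $w^2$ extends to a class $\gamma\in\Hi^4(\tM)$ which restricts to $e_2$ on the fibers of $\tO\to\Omega$.
\end{lem}

\begin{proof}
The open set $L\cap U$ of smooth conics is covered by $SL_3/SO_3$. The spaces $\Hi^1(\mathcal{F}(-1))$ form a twisted bundle of rank $2$, whose projectivization is the conic of jumping lines \cite{Ba}. Since $\Hi^2(SL_3/SO_3,\Z)=0$, the pullback of $w$ is the obstruction to lifting the structure group of $SL_3\to SL_3/SO_3$ to $SL_2$. It is non-zero because $SL_3$ is simply connected. On the other hand $\Hi^2(L)$ pulls back to zero. So $w$ does not extend to $\tM$, and $\partial w=1$.

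Let $\mathcal{N}$ be the preimage of a small conic neighbourhood of a point of $\Omega$. By Theorem \ref{thm:local} it retracts to the fiber $\LG$, and $\mathcal{N}\cap U$ is homotopy equivalent to the $U(2)/O(2)$-bundle of real forms of $\Lambda$. So $\Hi^*(\mathcal{N}\cap U)$ is free over $\Hi^*(\LG)$ on $1,w_1,w_2,w_1w_2$, with $w_a^2=e_a$. The map $q^*\partial$ commutes with restriction to open sets. Hence $w$ does not extend to $\mathcal{N}$, which means that it restricts to $w_2+te_1$ for some $t$. As $e_1^2=2e_2$ on $\LG$, the class $w^2$ restricts to $e_2$. Thus $\partial(w^2)\in\cK^2$ vanishes on the fiber, so it is zero by Lemma \ref{lem:bound}. Any extension $\gamma$ of $w^2$ restricts to $e_2$, since $\Hi^*(\LG)$ injects into $\Hi^*(\mathcal{N}\cap U)$.
\end{proof}

\subsection{Sheaves with two singular points on a curve}

\begin{lem}
\label{lem:deg6}
For every $a\in\Hi^2(X)$ there is a class in $\mathcal{I}^6$ with $z_2=a$ and $z_3=0$.
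\end{lem}

\begin{proof}
Let $C\in|H|$ be general. Consider the stable sheaves with four distinct singular points, at least two of which lie on $C$. The closure $\Theta\subset\tB$ of this locus has codimension $3$ in $\tM$. Let $z$ be the restriction of $[\Theta]$ to $\tO$, and put $\xi=\rho_*([\Theta]|_{\hS})\in\Hi^4(X^{[2]})$. The pullback of $\xi$ to the complement of the diagonal $\Delta\subset X\times X$ extends uniquely to a class $\xi_0$ on $X\times X$. On the blow-up along $\Delta$, the pullbacks of $\xi$ and $\xi_0$ differ by a class supported on the exceptional divisor. Restricting to this divisor and using \eqref{eq:lambda} we find $z_1=\xi_0|_\Delta$.

The class $\xi_0$ is represented by a symmetric cycle of codimension $2$, supported on
\[
(X_1\times X_1)\cup(X_2\times X)\cup(X\times X_2).
\]
Here $X_1\subset X$ is the irreducible divisor of subschemes meeting $C$, of class $H$, and $X_2$ is the surface of subschemes supported on $C$. Over a general point of $\Sigma$, the divisor $\tB$ meets the fiber of $\sigma$ transversally at one point, and $\tB\cap\tS\to\Sym^4S$ is \'etale there. This applies at the general point of $X_1\times X_1$, since these subvarieties sweep out $X\times X$ as $C$ varies. Hence $X_1\times X_1$ appears with multiplicity $1$. We get $\xi_0=H\otimes H+y\otimes1+1\otimes y$ for some $y$, so $z_1=H^2$. By Lemma \ref{lem:bound} and \eqref{eq:square} we have $z_2=H$.

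Choose a root $\alpha$ with $(\alpha,H)$ odd. The difference between $z$ and its image under the reflection in $\alpha$ has $z_2=\alpha$ and $z_3=0$. The roots of $\Hi^2(X,\Z)$ form one orbit and span this lattice, which ends the proof.
\end{proof}

\begin{thm}
\label{thm:extension}
A class $z\in\Hi^*(\tO,\F_2)$ extends to $\tM$ if and only if $j_*q^*z=0$.
\end{thm}

\begin{proof}
It suffices to realize in $\mathcal{I}$ every value of the coefficients listed in Lemma \ref{lem:bound}. In degrees $0$, $2$ and $4$ we take $1$, $\beta$ and $\gamma$. In degree $6$ we take $\beta\gamma$, which has $z_3=1$, and the classes of Lemma \ref{lem:deg6}. Multiplying the latter by $\beta$ gives classes of degree $8$ with $z_3=a$. Degree $10$ is Lemma \ref{lem:deg10}.
\end{proof}

\begin{cor}
\label{cor:boundary}
For every prime $p$ the map
\begin{equation}
\label{eq:boundary}
\Hi_{\odd}(\tS,\F_p)\longrightarrow \Hi_{\odd}(\tM,\F_p)\quad\text{is zero.}
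\end{equation}
\end{cor}

\begin{proof}
For odd $p$ the source is zero. For $p=2$, by \eqref{eq:K} and Theorem \ref{thm:extension}, it is generated over the even cohomology of $\tM$ by $1=\partial w$. This class maps to zero.
\end{proof}

\section{Integral cohomology}
\label{sec:integral}

\subsection{Vanishing of torsion}

\begin{thm}
\label{thm:free}
The integral cohomology of a manifold of type OG10 is torsion-free and concentrated in even degrees.
\end{thm}

\begin{proof}
All such manifolds are diffeomorphic to $\tM$. For each prime $p$ consider
\[
\Hi_c^\odd(U,\F_p)\longrightarrow\Hi^\odd(\tM,\F_p)\longrightarrow\Hi^\odd(U,\F_p).
\]
By Poincar\'e duality \eqref{eq:boundary} says that the second arrow is injective. Its transpose says that odd classes restrict to zero on $\tS$, so the first arrow is surjective. The composite is zero by \eqref{eq:interior}. Thus $\Hi^\odd(\tM,\F_p)=0$ for all $p$, and the universal coefficient theorem gives the result.
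\end{proof}

\subsection{The lattice in degree four}
By \cite{Ra}, the Beauville--Bogomolov lattice $\Hi^2(\tM,\Z)$ is the orthogonal sum of $\Hi^2(S,\Z)$ and of the span of $[\tS]$ and $\beta$, with $([\tS],[\tS])=-6$, $([\tS],\beta)=3$ and $(\beta,\beta)=-2$. Let $\mathfrak{q}$ and $\mathfrak{q}_S$ be the duals of this form and of the intersection form of $S$. Then
\begin{equation}
\label{eq:c}
\mathfrak{c}=\tfrac32\,\mathfrak{q}=\tfrac32\,\mathfrak{q}_S-[\tS]^2-3[\tS]\beta-3\beta^2
\end{equation}
is a primitive element of $\Sym^2\Hi^2(\tM,\Z)$.

\begin{thm}
\label{thm:H4}
Let $T$ be of type OG10. The cup product embeds $\Sym^2\Hi^2(T,\Z)$ in $\Hi^4(T,\Z)$ with index $2$. The class $c_2(T)=\mathfrak{c}$ is divisible by $2$, and
\begin{equation}
\label{eq:H4}
\Hi^4(T,\Z)=\Sym^2\Hi^2(T,\Z)+\Z\,\frac{c_2(T)}{2}.
\end{equation}
\end{thm}

\begin{proof}
We may take $T=\tM$. Both groups are free of rank $300$, by \eqref{eq:betti} and Theorem \ref{thm:free}. The Leray spectral sequence of $\sigma$ gives $\Hi^2(\tM,\Z)=\Hi^2(M,\Z)\oplus\Z\beta$. So an element of the symmetric square is written $u+v\beta+t\beta^2$, with $u\in\Sym^2\Hi^2(M,\Z)$, $v\in\Hi^2(M,\Z)$ and $t\in\Z$. Its restriction to a fiber $\LG$ of $\tO\to\Omega$ is $2te_2$, and $e_2$ generates $\Hi^4(\LG,\Z)$.

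\begin{Claim}
For every $p$, the cup product modulo $p$ is injective on the elements with $t=0$.
\end{Claim}

Pull back to the $\bP^1$-fibration over $X\times X-\Delta$ induced by $\rho$. Its cohomology is free on $1$ and $\beta$ over that of the base, which agrees with $\Hi^*(X\times X)$ in degrees at most $4$. By Theorem \ref{thm:mon}, $\Hi^2(M,\Z)$ maps isomorphically onto the group of classes $a\otimes1+1\otimes a$. So we need the injectivity modulo $p$ of
\[
\Sym^2\Hi^2(X)\longrightarrow\Hi^4(X\times X),\qquad ab\longmapsto ab\otimes1+a\otimes b+b\otimes a+1\otimes ab.
\]
For odd $p$ the middle K\"unneth component is injective. For $p=2$ its kernel consists of the squares, and we use \eqref{eq:square}. The claim is proved.

For odd $p$, restriction to $\LG$ shows that an element of the kernel modulo $p$ has $t=0$. So the cup product is injective, and its cokernel is a $2$-group. By the claim the kernel modulo $2$ has dimension at most $1$, so the cokernel is cyclic, say of order $2^n$. We have $n\ge1$, because the class $\gamma$ of Lemma \ref{lem:gerbe} restricts to $e_2$ while all products restrict to even classes. There is thus an element $u+v\beta+t\beta^2$ with $t$ odd whose image is divisible by $2^n$. Restricting to $\LG$ gives $n=1$.

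The non-zero element of the kernel modulo $2$ is invariant under the monodromy group, which is $O^+(\Hi^2(\tM,\Z))$ by \cite{On}. View it as a quadratic form on the self-dual space $\Hi^2(\tM,\F_2)$. It is constant on roots, so by Lemma \ref{lem:quadratic} it is $\phi_0$, that is the reduction of $\mathfrak{c}$. Hence $\mathfrak{c}/2$ is integral and generates the cokernel.

Finally $c_2(\tM)$ is monodromy invariant, so it is a rational multiple of $\mathfrak{c}$. On the quadric threefold $\LG$ we have $\beta=e_1$ and $[\tS]=-2e_1$, so $\mathfrak{c}=-e_1^2$ by \eqref{eq:c}. By Theorem \ref{thm:local} the restriction of $c(\tM)$ is $c(T_{\LG})c(T^*_{\LG})$, whose term of degree $4$ is $8e_1^2-9e_1^2$. Therefore $c_2(\tM)=\mathfrak{c}$.
\end{proof}

\begin{cor}
\label{cor:hodge}
Let $(T,\lambda)$ be a very general primitively polarized manifold of type OG10. The group of integral Hodge classes in $\Hi^4(T,\Z)$ is generated by $\lambda^2$ and $c_2(T)/2$ if $\lambda$ has divisibility $1$. If $\lambda$ has divisibility $3$, it is generated by these classes and $(c_2(T)+\lambda^2)/3$.
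\end{cor}

\begin{proof}
The rational Hodge classes are spanned by $\lambda^2$ and $\mathfrak{c}$. By \eqref{eq:H4} it suffices to saturate their span in $\Sym^2\Hi^2(T,\Z)$. Modulo a prime $p\ne3$ the form $\mathfrak{c}$ has rank $24$, so it is independent of $\lambda^2$. Modulo $3$ we have $\mathfrak{c}=-[\tS]^2$ by \eqref{eq:c}. This is proportional to $\lambda^2$ exactly when $\lambda\equiv\pm[\tS]$, that is when $\lambda$ has divisibility $3$. In that case $(\mathfrak{c}+\lambda^2)/3$ is integral. It has rank at least $22$ modulo $3$, so no further division is possible.
\end{proof}

\end{document}
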